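# The minimax regret of blind network revenue management

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller prices $d$ products that draw on finite resources over $T$ periods, and observes only noisy sales. Revenue is concave as a function of the demand vector, but the map from prices to demand is unknown. For Lipschitz demand, the class introduced by Besbes and Zeevi, we show that the minimax regret is $T^{d/(d+1)}$ up to a logarithmic factor. If the inverse demand map is also Lipschitz, we obtain regret $O(\sqrt T\log T)$ in every dimension, with neither smoothness nor strong concavity. The constant in this bound is polynomial in $d$ when demand is either strongly monotone or smooth. Both exponents of $T$ are optimal.

## 1 Introduction

In network revenue management, formulated by Gallego and van Ryzin [10], a seller posts prices for several products whose sales consume shared resources, such as seats on flight legs. The standard structural assumption is *regularity*: prices and mean demands determine each other, and revenue is concave in the demand vector. It need not be concave in the prices.

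Besbes and Zeevi [5] posed the *blind* version, in which demand must be learned while selling. For regular Lipschitz demand they obtained regret $\tilde O(T^{(d+2)/(d+3)})$, against a lower bound of $\Omega(\sqrt T)$. Later work reached $\tilde O(\sqrt T)$ for smooth, well-conditioned demand with strongly concave revenue [15, 16]. To our knowledge, the optimal rate without smoothness and strong concavity has remained open.

This paper determines that rate.

* For regular Lipschitz demand, the minimax regret is $\tilde\Theta(T^{d/(d+1)})$ (Theorems 1 and 2). Regularity alone saves exactly one dimension over a general Lipschitz bandit problem.
* If the inverse demand is Lipschitz too, the minimax regret is $\tilde\Theta(\sqrt T)$ (Theorem 3). Revenue may have kinks and flat stretches, optimal prices may lie on the boundary, and the resource constraints may be degenerate.

Our main tool resembles a device in the convex bandit algorithm of Agarwal, Foster, Hsu, Kakade and Rakhlin [1]. Section 2 reviews earlier work and Section 3 explains how we use this tool. Section 4 treats Lipschitz demand. Sections 5 and 6 give the $\sqrt T$ algorithm and its analysis.

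**Notation and setup.** We write $|\cdot|$ for the Euclidean norm and $B(x,\rho)$ for a closed ball. One known number $\kappa\ge2$ bounds all problem constants, and $T\ge3$. The symbol $\mathrm{poly}$ denotes a quantity that is at most $(d\kappa)^{O(1)}$.

The price set $P\subset\mathbb R_+^d\cap B(0,1)$ is known, compact and convex, and contains a known ball $B(p^\circ,1/\kappa)$. In period $t$ the seller either closes sales or posts $p_t\in P$. In the latter case it observes a demand $D_t\in\mathbb R^d_+\cap B(0,1)$ with conditional mean $\lambda(p_t)$, and earns $p_t\cdot D_t$.

There are finitely many resources, each scaled to have capacity $T$. The sale uses $a_j\cdot D_t$ units of resource $j$, where $a_j\in\mathbb R^d_+$ is known and $|a_j|\le\kappa$. The first period that would overdraw a resource earns nothing and ends all sales.

Put $Q=\lambda(P)$. Our standing assumption is a discrete-time form of the conditions in [5].

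> **(A)** The map $\lambda$ is one-to-one and $\kappa$-Lipschitz, $Q$ is convex, and $r(q)=q\cdot\lambda^{-1}(q)$ is concave on $Q$. The fluid value
> $$v^*=\max\{\theta r(q):\ \theta\in[0,1],\ q\in Q,\ \theta\,a_j\cdot q\le1\text{ for all }j\}$$
> is at least $1/\kappa$.

The regret is $R_T=Tv^*-\mathbb E[\text{revenue}]$. By Jensen's inequality, even a seller who knows $\lambda$ earns at most $Tv^*+O(\kappa)$ in expectation. We also consider the following conditions.

> **(B)** $\lambda^{-1}$ is $\kappa$-Lipschitz.
>
> **(M)** $(\lambda(p)-\lambda(p'))\cdot(p-p')\le-|p-p'|^2/\kappa$ for all $p,p'\in P$.
>
> **(S)** $\lambda$ has a $\kappa$-Lipschitz Jacobian.

Condition (M) is a quantitative law of demand, and it implies (B).

## 2 Related work

For one product, Kleinberg and Leighton [11] studied pricing with unlimited supply, and Besbes and Zeevi [4] studied it with finite inventory. Wang, Deng and Ye [20] obtained $\tilde O(\sqrt T)$ regret with inventory under second-order conditions. Without inventory, Singla and Wang [19] obtained this rate for regular value distributions. Broder and Rusmevichientong [6] proved an $\Omega(\sqrt T)$ lower bound for one product with linear demand.

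For several products, running the bandits-with-knapsacks algorithm of Badanidiyuru, Kleinberg and Slivkins [3] on a price grid gives $\tilde O(T^{(d+1)/(d+2)})$. This is the best earlier bound we know under (A), or under (A) and (B). Chen, Jasin and Duenyas [7] approach $\sqrt T$ as the number of bounded derivatives grows. Chen and Shi [8] obtain the dimension-free exponent $4/5$ under smoothness assumptions. The closest work is by Miao and Wang [15, 16], who obtain $\tilde O(\mathrm{poly}(d)\sqrt T)$ for smooth, well-conditioned demand and strongly concave revenue. Theorem 3 removes strong concavity from this setting and also covers nonsmooth demand. Our polynomial in $d$ has a much larger degree than theirs.

Several ingredients are borrowed. Optimizing over demand while an inner loop finds the corresponding price is the approach of Roth, Ullman and Wu [18], and also appears in [8, 15]. The linearization of a ratio is Dinkelbach's [9]. Appendix A combines barycentric spanners [2] with the observation of Lee, Sidford and Vempala [12] that a Lipschitz convex function is nearly affine around a random point. Optimization from membership tests goes back to Yudin and Nemirovski; see [13, 14].

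## 3 Outline of our approach

Estimating demand to accuracy $w$ takes about $w^{-2}$ periods. This is affordable if the posted price loses $O(w)$ per period. In [1], the center-point device supplies such a guarantee in advance: an extra point serves as a sentinel, and a confidence interval is narrowed only after comparison with the sentinel has certified low regret. A geometric search can then be run on the intervals.

The algorithm of [1] does not apply directly. In price space the objective is not concave. In demand space the domain is unknown, and the seller cannot choose which point to query. There are also the resource constraints.

We first remove the constraints by passing to revenue per unit of the scarcest resource, counting time as a resource. We then work in epochs. In each epoch a $\gamma$-optimal incumbent price serves as the sentinel, which lets us test any price with regret $\tilde O(1/\gamma)$. It remains to count the tests needed to improve on the incumbent.

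Under (A), suppose the incumbent's demand is at distance $h$ from an optimal demand. Concavity then yields a curve of good prices of length $\Omega(h)$. The identity $r=p\cdot q$ confines a piece of this curve to a known slab of width $O(h+\gamma)$. About $\gamma^{1-d}$ tests suffice to hit it, whatever $h$ is.

Under (B), we can steer the price toward a target demand, consulting the sentinel at each scale. This gives an approximate membership test for a convex body in demand space. A three-point test, modeled on the center-point device, turns membership tests into certified slopes. Then $O(\log T)$ membership tests per epoch suffice.

## 4 Lipschitz demand

Define
$$u(q)=\max\{1,\max_j a_j\cdot q\},\qquad v(p)=\frac{p\cdot\lambda(p)}{u(\lambda(p))},\qquad g(p)=v^*-v(p).$$
Then $v^*=\max_P v$ and $0\le g\le1$. Fix a maximizer $p^*$ and put $q^*=\lambda(p^*)$.

On the unit ball, $u$ is convex and $\kappa$-Lipschitz, with values in $[1,\kappa]$. So $p\cdot q/u(q)$ is $1$-Lipschitz in $p$ and $2\kappa$-Lipschitz in $q$; the sharper constant $1+\kappa$ in $q$ shows that $v$ is $L$-Lipschitz with $L=2\kappa^2$.

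### 4.1 Algorithm description

For a *width* $w\le1$, the routine $\mathrm{Measure}(p,w)$ posts $p$ for $\lceil16\log(2T)/w^2\rceil$ periods. It returns the average demand $\hat\lambda$, from which we compute $\hat v=p\cdot\hat\lambda/u(\hat\lambda)$. The measurement is *accurate* if $|\hat\lambda-\lambda(p)|\le w$. In that case $|\hat v-v(p)|\le2\kappa w$.

The algorithm keeps an incumbent $p_0$ and numbers $\ell,\gamma$, with the invariant
$$\ell\le v(p_0)\le v^*\le\ell+\gamma\le1. \tag{1}$$
We say that $p$ *passes at width $w$* if $\mathrm{Measure}(p,w)$ gives
$$\hat v\ge\ell-4\kappa\gamma-2Lw.$$

The routine $\mathrm{Verify}(p)$ measures $p$ at widths $1,\frac12,\frac14,\dots$ and rejects as soon as $p$ fails to pass. At the first width $w\le\gamma/(16\kappa)$ it stops, and accepts if and only if $\hat v\ge\ell+3\gamma/8$.

> **Algorithm 1** (parameter $\gamma_{\min}$; it halts whenever sales end).
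> 1. Set $p_0=p^\circ$, $\ell=0$, $\gamma=1$.
> 2. While $\gamma>\gamma_{\min}$, run an epoch:
>    * Obtain a list of prices from a search routine, and apply Verify to each.
>    * If some price is accepted, make one such price $p_0$ and set $\ell\leftarrow\ell+\gamma/4$.
>    * In either case, set $\gamma\leftarrow3\gamma/4$.
> 3. Post $p_0$ in all remaining periods.

We call a list *adequate* if it contains a price with $v\ge\ell+\gamma/2$ whenever $v^*\ge\ell+3\gamma/4$. In this section we use the following search routine.

> **Algorithm 2** (slab search). Tile $\mathbb R^d$ by the cubes $\sigma(z+[0,1)^d)$, $z\in\mathbb Z^d$, where $\sigma=\gamma/(16\kappa^2\sqrt d)$.
> 1. If $\gamma>1/(4\kappa)$, select all cubes that meet $P$.
> 2. Otherwise, let $\hat q=\mathrm{Measure}(p_0,\gamma)$. For $k=0,\dots,\lceil\log_2(2/\gamma)\rceil$, select each cube that meets
> $$H_k=\{p\in P:\ |\hat q\cdot(p-p_0)|\le4\kappa2^k\gamma\}$$
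> and whose index $z$ has a coordinate divisible by $2^k$.
> 3. List one point of $P$ from each selected cube.

### 4.2 Analysis

By the Hilbert-space Azuma inequality [17], the average of $n$ martingale differences of norm at most $2$ has norm above $w$ with probability at most $2e^{-nw^2/8}$. There are at most $T$ measurements, so all are accurate with probability at least $1-1/T$.

The *cost* of a set of periods is the sum of $g(p_t)$ over them. Periods after the first inaccurate measurement have expected cost at most $1$. We therefore analyze both of our search routines only up to that measurement.

**Theorem 1.** *Under (A), Algorithm 1 with slab search and $\gamma_{\min}=(\log^2T/T)^{1/(d+1)}$ satisfies*
$$R_T\le C_{d,\kappa}\,T^{\frac d{d+1}}(\log T)^{\frac2{d+1}}.$$

**Remarks.** The bound does not depend on the number of resources. The policy never monitors inventory or estimates dual prices. The first lemma explains why this is possible.

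#### 4.2.1 Removing the resource constraints

**Lemma 1.** *Let $p_1,\dots,p_T\in P$ be the prices a policy would post if sales never ended early. Then*
$$R_T\le\kappa\,\mathbb E\sum_{t\le T}g(p_t)+\kappa\sqrt T+1.$$

*Proof.* Let $\tau$ be the first period that overdraws a resource, or $T$ if there is none. Put $Z=\sum_{t\le\tau}(D_t-\lambda(p_t))$, so that $\mathbb E|Z|\le\sqrt T$. We have
$$\sum_{t\le\tau}u(\lambda(p_t))\ge T-\kappa|Z|.$$
This follows from $u\ge1$ if $\tau=T$, and from $u(q)\ge a_j\cdot q$ if resource $j$ is overdrawn. By optional stopping, the expected revenue is at least
$$\mathbb E\sum_{t\le\tau}p_t\cdot\lambda(p_t)-1=\mathbb E\sum_{t\le\tau}u(\lambda(p_t))\,(v^*-g(p_t))-1.$$
Now use $v^*\le1$, $u\le\kappa$ and $g\ge0$. ∎

#### 4.2.2 Bounding the cost of one epoch

**Lemma 2 (sentinel).** *Assume (1).*

*(i) If $p$ is within distance $w$ of a price $p'$ with $v(p')\ge\ell-4\kappa\gamma$, then $p$ passes at width $w$.*

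*(ii) Let $H\ge1$, and suppose $p$ passes at a width $w\ge\gamma/H$. Then a measurement of width at least $w/H$ at any price in $B(p,w)$ costs $O(\kappa^2H^3\log T/w)$.*

*Proof.* For (i), $\hat v\ge v(p)-Lw\ge v(p')-2Lw$.

For (ii), passing gives $v(p)\ge\ell-4\kappa\gamma-3Lw$. By (1), every price in $B(p,w)$ has $g\le5\kappa\gamma+4Lw=O(\kappa^2Hw)$. The measurement lasts $O(H^2\log T/w^2)$ periods. ∎

**Lemma 3.** *Under (1), a call to Verify costs at most $\mathrm{poly}\cdot\log T/\gamma$. If every list is adequate, then (1) holds in all epochs.*

*Proof.* The first measurement costs $O(\log T)$. For the others, apply Lemma 2(ii) with $H=32\kappa$ and sum over the dyadic widths.

At the last width, $|\hat v-v(p)|\le\gamma/8$. An accepted price therefore has $v\ge\ell+\gamma/4$, and the update preserves (1). A price with $v\ge\ell+\gamma/2$ passes at every width and is accepted. So if nothing on an adequate list is accepted, then $v^*<\ell+3\gamma/4$, and (1) is again preserved. ∎

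**Lemma 4.** *Under (1), the list of Algorithm 2 is adequate and has at most $C_{d,\kappa}\gamma^{1-d}\log(2/\gamma)$ entries.*

*Proof.* Each cube has diameter $\gamma/(8L)$. It suffices to find a price with $g\le\gamma/8$ in a selected cube, since the listed point of that cube then has $g\le\gamma/4$. Both claims are immediate if $\gamma>1/(4\kappa)$, so assume otherwise.

Put $q_0=\lambda(p_0)$. Let $k\ge0$ be the least integer with $h:=2^k\gamma\ge|q_0-q^*|$. We have
$$|r(q^*)-r(q_0)|=|v^*u(q^*)-v(p_0)u(q_0)|\le\kappa\gamma+\kappa h$$
and
$$q_0\cdot(p^*-p_0)=(q_0-q^*)\cdot p^*+r(q^*)-r(q_0).$$
Together with $|\hat q-q_0|\le\gamma$, these give $|\hat q\cdot(p^*-p_0)|\le(2\kappa+3)h$. Hence $P\cap B(p^*,h)\subset H_k$. If $k=0$, the cube containing $p^*$ is selected, as required.

If $k\ge1$, then $|q_0-q^*|>h/2$. Consider the path
$$\pi(s)=\lambda^{-1}\big((1-s)q^*+sq_0\big),\qquad0\le s\le\tfrac1{8\kappa}.$$
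It is continuous, because $\lambda$ is a continuous injection on a compact set. The function $v^*u-r$ is convex on $Q$, vanishes at $q^*$, and equals $u(q)g(\lambda^{-1}(q))$ at $q$. Therefore $g(\pi(s))\le s\kappa\gamma\le\gamma/8$.

Since $\lambda$ is $\kappa$-Lipschitz, the path ends at distance more than $h/(16\kappa^2)=2^k\sigma\sqrt d$ from $p^*$. Stop the path when it first reaches that distance. The stopped path lies in $H_k$, and some coordinate changes along it by at least $2^k\sigma$. At some point that coordinate is a multiple of $2^k\sigma$, and this point lies in a selected cube.

To count the cubes, note that $|\hat q|\ge v(p_0)-\gamma\ge1/(2\kappa)$. So for every $k$, the set $H_k$ lies in a slab of width $16\kappa^22^k\gamma$. Group the cubes into aligned blocks of side $2^k\sigma$. By comparing volumes, at most $C_{d,\kappa}(2^k\gamma)^{1-d}$ blocks meet $H_k$. Each block has at most $d\,2^{k(d-1)}$ cubes with an index coordinate divisible by $2^k$. Multiply these bounds and sum over $k$. ∎

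#### 4.2.3 Proof of Theorem 1

Measuring the incumbent costs $O(\log T/\gamma)$, since $g(p_0)\le\gamma$. By Lemmas 3 and 4, an epoch costs at most $C_{d,\kappa}\gamma^{-d}\log^2T$. These costs grow geometrically, and step 3 of Algorithm 1 costs at most $T\gamma_{\min}$. The expected total is at most
$$C_{d,\kappa}\gamma_{\min}^{-d}\log^2T+T\gamma_{\min}+1.$$
Lemma 1 completes the proof. ∎

### 4.3 A matching lower bound

For $d=1$, the exponent in Theorem 1 is optimal by [6]. For larger $d$ we use products that are nearly perfect complements.

**Theorem 2.** *Let $d\ge2$ and $\kappa\ge35\sqrt d$. There are a price set $P$ and a constant $c_d>0$ such that, for every $T$ and every policy, some instance satisfying (A) has $R_T\ge c_dT^{d/(d+1)}$. The instance has no resource constraints.*

*Proof.* Let $\mathbf n=(1,\dots,1)/\sqrt d$, and let $\mathcal B$ be the unit ball of $\mathbf n^\perp$. Take
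$$P=\Big\{s\mathbf n+\frac{x}{4\sqrt d}:\ s\in[\tfrac14,\tfrac34],\ x\in\mathcal B\Big\}.$$
Fix $0<\varepsilon\le1/48$ and put $\nu=\varepsilon/(16T)$. Let $\mu:[0,1]\to[\varepsilon,1]$ be smooth, convex and nondecreasing, with $\mu=\varepsilon$ on $[0,1-\nu]$ and $\mu(1)=1$.

*A map that compresses most of the ball.* For $y\in\mathcal B$ with $|y|\le1/4$, define
$$\chi(z)=y+\mu(|z|)(z-y),\qquad z\in\mathcal B.$$
The sphere $|z|=\varrho$ is sent to the sphere with center $(1-\mu(\varrho))y$ and radius $\varrho\mu(\varrho)$. As $\varrho$ increases, the growth rate of the radius exceeds the speed of the center by $\mu+\mu'(\varrho)(\varrho-|y|)\ge\varepsilon$. So these spheres are nested and fill $\mathcal B$.

It follows that $\chi$ is a bijection of $\mathcal B$ and that $|\chi^{-1}|$ is $1/\varepsilon$-Lipschitz. The formula $\chi^{-1}(x)=y+(x-y)/\mu(|\chi^{-1}(x)|)$ shows that $\chi^{-1}$ is Lipschitz as well.

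We claim that $z\cdot\chi(z)=z\cdot y+\mu(|z|)(|z|^2-y\cdot z)$ is convex. It is a convex quadratic on $|z|\le1/2$. Elsewhere, put $\hat z=z/|z|$, and note that $|z|-y\cdot\hat z\ge\frac14$ and $2|z|-y\cdot\hat z\ge\frac34$. Take a direction $\alpha\hat z+e$ with $e\perp z$. After dropping the nonnegative terms in $\mu$ and $\mu''$, the second derivative in this direction is at least
$$\mu'\big(\tfrac14|e|^2+\tfrac32\alpha^2-\tfrac12|\alpha||e|\big)\ge0.$$

*The instances.* For $h\in[\frac14,\frac34]$ and $z\in\mathcal B$, let $b(h,z)=\min\{1-|z|,\,h-\frac14,\,\frac34-h\}$. For a small $\zeta\in(0,\nu]$, define
$$\lambda_y^{-1}(h\mathbf n-\zeta z)=\Big(1-h+\frac{\varepsilon b(h,z)}h\Big)\mathbf n+\frac{\chi(z)}{4\sqrt d}.$$
For fixed $z$, the coefficient $s$ of $\mathbf n$ has slope at most $-1+8\varepsilon\le-\frac12$ in $h$, and it swaps the endpoints of $[\frac14,\frac34]$. So this is a bijection from a cylinder $Q$ onto $P$. The revenue
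$$r=h(1-h)+\varepsilon b(h,z)-\frac{\zeta}{4\sqrt d}\,z\cdot\chi(z)$$
is concave, and $v^*\ge\frac14+\frac\varepsilon4$.

The coefficient $s$ depends on $z$ only through $|z|$, with Lipschitz constant $4\varepsilon$. Hence $|\Delta h|\le2|\Delta s|+8|\Delta x|\le34\sqrt d\,|\Delta p|$. For small enough $\zeta$, the map $\lambda_y$ is $35\sqrt d$-Lipschitz, so (A) holds.

Let the coordinates of $\sqrt d\,D_t$ be independent Bernoulli variables. Their means lie in $[\frac15,\frac45]$ when $\zeta$ is small.

*Indistinguishability.* Let $U_y\subset P$ be the tube where $|x-(1-\varepsilon)y|\le\varepsilon$. Outside $U_y$ we have $b\le\nu$, so the revenue there is at most $\frac14+\frac\varepsilon8$. Compare with the reference demand $\lambda_{\rm ref}=(1-s)\mathbf n$. We have $|\lambda_y-\lambda_{\rm ref}|\le4\varepsilon b+\zeta$. This is at most $2\varepsilon$ in $U_y$ and at most $\varepsilon/T$ outside it.

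Choose $M\ge(12\varepsilon)^{1-d}\ge4$ points $y$ that are $3\varepsilon$-separated. Their tubes are disjoint. Under $\lambda_{\rm ref}$, the policy therefore visits some tube $U_y$ at most $T/M$ times in expectation. The KL divergence of one period is at most $7d|\lambda_y-\lambda_{\rm ref}|^2$. So the divergence between the two laws of the whole run is at most
$$7d\,\big(4\varepsilon^2T/M+\varepsilon^2/T\big).$$
For $\varepsilon=cT^{-1/(d+1)}$ with $c=c(d)$ small, this is at most $1/8$. By Pinsker's inequality, under $\lambda_y$ the policy visits $U_y$ at most $T/4+T/4$ times in expectation. Its regret is at least $T\varepsilon/16$. ∎

## 5 Algorithm for demand with a Lipschitz inverse

We now assume (A) and (B). We keep Algorithm 1 and replace the search routine by one that works in demand space.

Put $q^\circ=\lambda(p^\circ)$. By invariance of domain, $\lambda$ maps the interior of $B(p^\circ,1/\kappa)$ onto an open set. By (B), the boundary of that set is at distance at least $\kappa^{-2}$ from $q^\circ$. Hence $B(q^\circ,\kappa^{-2})\subset Q$.

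Let $w_0=1/(36\kappa^3\sqrt d)$. Before the first epoch, compute $\hat q^\circ=\mathrm{Measure}(p^\circ,w_0/(2\kappa))$. Then $\hat q^\circ\in Q$ and $|\lambda^{-1}(\hat q^\circ)-p^\circ|\le w_0/2$.

**Refining a price.** For $w\le w_0$, the routine $\mathrm{Refine}(p,w,q)$ looks in $\Omega=P\cap B(p,w)$ for a price whose demand is close to $q$. It makes at most $J$ measurements in $\Omega$, all of width $\xi=w/(72\kappa^2\sqrt d)$. There are three versions.

* *In general*, measure every point of a maximal $w/(8\kappa^2)$-separated subset of $\Omega$. Return the point minimizing $|\hat\lambda-q|$. Here $J=(17\kappa^2)^d$.
* *Under (M)*, start at $p$ and take $J=\lceil3\kappa^4\rceil$ steps $x\leftarrow\mathrm{Proj}_\Omega\big(x+\kappa^{-3}(\hat\lambda(x)-q)\big)$. Return the last point.
* *Under (S)*, put $x_0=p+\frac w2(p^\circ-p)$. Measure the $J=d+1$ points $x_0$ and $x_0+\frac w{2\kappa}e_i$, and interpolate by an affine map $\hat A$. Return a minimizer of $|\hat A-q|$ over $\Omega$.

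**Tracking a demand.** The next routine takes a target $q$, which may lie outside $Q$. Its final width $\omega$ is specified below.

> **Algorithm 3** ($\mathrm{Track}(q)$).
> 1. Reject if $|q|>1$. Otherwise set $p=p^\circ$, and move a point $q'$ from $\hat q^\circ$ to $q$ in $\lceil4\kappa/w_0\rceil$ equal steps. After each step set $p\leftarrow\mathrm{Refine}(p,w_0,q')$.
> 2. For $w=w_0,w_0/2,\dots,\omega$: measure $p$ at width $w$, and reject if it does not pass. If $w>\omega$, set $p\leftarrow\mathrm{Refine}(p,w,q)$.
> 3. Reject if the last measurement has $|\hat\lambda-q|>2\kappa\omega$. Otherwise return $p$.

**The convex body.** Put $\ell'=\ell+5\gamma/8$. The function $\psi=r-\ell'u$ is concave on $Q$, and $\psi(q)\ge0$ exactly when $v(\lambda^{-1}(q))\ge\ell'$. Define
$$K=\{(q,t):\ q\in Q,\ -4\kappa\gamma\le t\le\psi(q)\}\subset\mathbb R^{d+1}.$$
Our *membership test* accepts $(q,t)$ if $t\ge-4\kappa\gamma$ and $\mathrm{Track}(q)$ returns a price $p$ with
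$$t\le p\cdot q-\ell'u(q)+\omega.$$

We maximize $t$ over $K$ using the next lemma, proved in Appendix A. It is essential that the tolerance $\eta$ does not depend on $R/\rho$, because $K$ becomes thin as $\gamma\to0$.

**Lemma 5.** *Let $K\subset\mathbb R^n$ be compact and convex, with $B(c,\rho)\subset K\subset B(c,R)$ for known $c,\rho,R$. For $\epsilon\in(0,1)$ there is $\eta=(\epsilon/2n)^{O(1)}\le1$ with the following property. Suppose a test accepts all points of $K$ and only points of $c+(1+\eta)(K-c)$, its answers being otherwise arbitrary. Then, for any vector $a$, a randomized procedure returns $x\in K$ with*
$$a\cdot x\ge\max_{y\in K}a\cdot y-\epsilon\max_{y,y'\in K}a\cdot(y-y').$$
*It uses $(2n/\epsilon)^{O(1)}\log(2R/\rho)$ tests in expectation.*

> **Algorithm 4** (convex search).
> 1. Let $\hat q=\mathrm{Measure}(p_0,\gamma/(4\kappa^2))$. Set
> $$c=\big((1-\gamma)\hat q+\gamma\hat q^\circ,\,-3\kappa\gamma\big),\qquad\rho=\frac\gamma{2\kappa^2},\qquad R=5\kappa,\qquad\epsilon=\frac1{40\kappa}.$$
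> 2. Take $\eta$ from Lemma 5 with $n=d+1$. Let $\omega$ be the largest number $2^{-k}w_0$, $k\ge0$, not exceeding $\eta\gamma/(14\kappa^4)$.
> 3. Maximize $t$ over $K$ by Lemma 5, obtaining $(q,t)$. List the price returned by $\mathrm{Track}(q)$.

Note that $\omega\ge\gamma/\mathrm{poly}$.

## 6 Analysis

Throughout this section we assume that (1) holds at the start of the epoch.

### 6.1 Correctness of the algorithm

**Lemma 6.** *If $q=\lambda(p_q)$ for some $p_q\in\Omega$, then Refine returns a price within $w/2$ of $p_q$.*

*Proof.* In the general version, some measured point has $|\hat\lambda-q|\le w/(8\kappa)+\xi$. The returned price $p'$ therefore has $|\lambda(p')-q|\le w/(8\kappa)+2\xi\le w/(2\kappa)$. Apply (B).

Under (M), a noiseless step multiplies $|x-p_q|^2$ by at most $1-2\kappa^{-4}+\kappa^{-4}$. Noise adds at most $\kappa^{-3}\xi$ to the distance in each step. The final distance is at most $e^{-3/2}w+2\kappa\xi\le w/2$.

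Under (S), the nodes lie in $p+\frac w2(P-p)\subset\Omega$. Let $A$ be the first-order Taylor polynomial of $\lambda$ at $p$. On $\Omega$ we have $|\lambda-A|\le\kappa w^2/2\le\xi$, so $|\hat A-A|\le2\xi$ at the nodes. Every point of $\Omega$ has the form $x_0+\frac w{2\kappa}y$ with $\|y\|_1\le4\kappa\sqrt d$. Hence, on $\Omega$,
$$|\hat A-\lambda|\le2\xi(1+8\kappa\sqrt d)+\xi\le\frac w{4\kappa}.$$
The returned price thus has $|\lambda(p')-q|\le w/(2\kappa)$. Apply (B) again. ∎

**Lemma 7.** *If $q\in Q$ and $\psi(q)\ge-4\kappa\gamma$, then $\mathrm{Track}(q)$ returns a price within $\omega$ of $\lambda^{-1}(q)$. For arbitrary $q$, any returned price satisfies $|\lambda(p)-q|\le3\kappa\omega$.*

*Proof.* Let $q$ be as in the first claim. The targets in step 1 lie in $Q$ by convexity, and consecutive targets have preimages at most $w_0/2$ apart. By Lemma 6 and induction, each call leaves $p$ within $w_0/2$ of the current preimage.

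In step 2, the same induction shows that $p$ is within $w$ of $\lambda^{-1}(q)$ when it is measured at width $w$. Moreover,
$$v(\lambda^{-1}(q))=\ell'+\psi(q)/u(q)\ge\ell-4\kappa\gamma,$$
so $p$ passes by Lemma 2(i). At the end, $|\hat\lambda-q|\le(\kappa+1)\omega$, so step 3 returns $p$.

The second claim follows from the check in step 3. ∎

**Lemma 8.** *The hypotheses of Lemma 5 hold in Algorithm 4, and its list is adequate.*

*Proof.* Put $q_0=\lambda(p_0)$. By (1), we have $-\kappa\le\psi\le\kappa\gamma$ on $Q$, and $\psi(q_0)\ge-\kappa\gamma$. The ball $(1-\gamma)q_0+\gamma B(q^\circ,\kappa^{-2})$ lies in $Q$, and $\psi\ge-2\kappa\gamma$ on it by concavity. This ball has radius $2\rho$, and its center is within $\rho$ of the first component of $c$. Hence $B(c,\rho)\subset K$. The bound $\psi\le\kappa\gamma$ gives $K\subset B(c,R)$.

If $(q,t)\in K$, then Lemma 7 gives a price with $p\cdot q\ge r(q)-\omega$, and the test accepts.

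Conversely, suppose the test accepts $(q,t)$, and put $q'=\lambda(p)$. Then $|q'-q|\le3\kappa\omega$ and
$$t\le\psi(q')+(1+\kappa)3\kappa\omega+\omega\le\psi(q')+5\kappa^2\omega.$$
So $(q,t)$ is within $7\kappa^2\omega\le\eta\rho$ of the hypograph of $\psi$. The hypograph is convex and contains $B(c,\rho)$. It therefore contains $c+((q,t)-c)/(1+\eta)$. The last coordinate of this point is at least $-4\kappa\gamma$, so the point lies in $K$, as required.

Finally, suppose $v^*\ge\ell+3\gamma/4$. Then $\max\psi\ge\gamma/8$. The range of $t$ on $K$ has length at most $5\kappa\gamma$, so Lemma 5 returns $(q,t)\in K$ with $t\ge0$. Thus $v(\lambda^{-1}(q))\ge\ell'$. By Lemma 7, the listed price has $v\ge\ell'-L\omega\ge\ell+\gamma/2$. ∎

### 6.2 Regret analysis

**Theorem 3.** *Under (A) and (B), Algorithm 1 with convex search and $\gamma_{\min}=\log T/\sqrt T$ satisfies*
$$R_T\le\kappa^{O(d)}\sqrt T\log T.$$
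*If (M) or (S) also holds and the corresponding version of Refine is used, then*
$$R_T\le(d\kappa)^{O(1)}\sqrt T\log T.$$

**Remarks.** The rate is optimal up to the factor $\log T$. To see this, take the linear instances of [6], append $d-1$ independent products with known linear demand, and rescale. The resulting instances satisfy (A), (B), (M) and (S) for a suitable $\kappa$.

#### 6.2.1 Bounding the cost of one test

**Lemma 9.** *For every $q\in\mathbb R^d$, the cost of $\mathrm{Track}(q)$ is at most $J\cdot\mathrm{poly}\cdot\log T/\gamma$.*

*Proof.* Step 1 and the first measurement of step 2 last at most $J\cdot\mathrm{poly}\cdot\log T$ periods.

After a price $p$ passes at width $w$, at most $J+1$ measurements are made before the next pass or rejection. All are at prices in $B(p,w)$ and have width at least $w/\mathrm{poly}$. This holds whether or not $q\in Q$. Since $w\ge\omega\ge\gamma/\mathrm{poly}$, Lemma 2(ii) bounds their cost by $J\cdot\mathrm{poly}\cdot\log T/w$. Sum over the dyadic widths $w\ge\omega$. ∎

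#### 6.2.2 Proof of Theorem 3

Lemmas 3 and 8 establish (1) by induction. By Lemma 5, an epoch makes at most $\mathrm{poly}\cdot\log T$ calls to Track in expectation. This bound also applies to a run stopped at the first inaccurate measurement: complete that run with exact membership answers and apply the lemma.

By Lemmas 3 and 9, the expected cost of an epoch is at most $J\cdot\mathrm{poly}\cdot\log^2T/\gamma$. This bound also absorbs the measurements of $p_0$ and $p^\circ$. Summing over epochs and adding the final phase gives
$$\mathbb E\sum_{t\le T}g(p_t)\le J\cdot\mathrm{poly}\cdot\frac{\log^2T}{\gamma_{\min}}+T\gamma_{\min}+1.$$
Substitute $\gamma_{\min}$ and the three values of $J$, and apply Lemma 1. ∎

## 7 Discussion

Within the regular Lipschitz model, the exponent of regret depends on whether demand determines price stably. Without such stability the minimax exponent is $d/(d+1)$. With a Lipschitz inverse it is $1/2$, and smoothness and curvature are unnecessary. Both upper bounds rest on certifying low regret before narrowing a confidence interval.

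Some questions remain. We have not optimized the polynomial in Theorem 3, and we do not know whether exponential dependence on $d$ is necessary under (A) and (B) alone. The instances of Theorem 2 use one particular price set and nearly singular demand, so intermediate conditions, such as a Hölder inverse, may give intermediate rates. Our proofs are for bounded demand in discrete time, whereas [5] uses Poisson arrivals in continuous time.

## Appendix A. Proof of Lemma 5

Translate so that $c=0$. We maintain a basis $b_1,\dots,b_n\in K$, initially $b_i=\rho e_i$, and work in the coordinates of that basis. Let $X=[-3,3]^n$ and $K'=K\cap X$.

The set $K'$ contains $\mathrm{conv}\{0,e_1,\dots,e_n\}$. It therefore contains the ball of radius $1/((n+1)\sqrt n)$ about the centroid $o$ of this simplex. So the gauge
$$N(x)=\inf\{s>0:\ o+(x-o)/s\in K'\}$$
is convex and $(n+1)\sqrt n$-Lipschitz.

**Step 1: evaluating the gauge.** Combine the given test with an exact check of membership in $X$. The combined test accepts all of $K'$. If it accepts $x$, then $x/(1+\eta)\in K'$, so $N(x)\le1+3n(n+1)\eta$. Hence, for any $x\in[-4,4]^n$, bisection on $s$ gives an upper estimate of $N(x)$ with error at most $(2n)^{O(1)}\eta$. It uses $O(\log(2n/\eta))$ tests.

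**Step 2: a certified slope.** For a unit vector $a$, put
$$\phi(x)=-a\cdot x+6\sqrt n\,(N(x)-1)_+.$$
This function is convex and $\Lambda$-Lipschitz, with $\Lambda=1+6n(n+1)$. Set
$$\epsilon'=\frac\epsilon{4\sqrt n},\qquad\alpha=\frac{\epsilon'}{8\Lambda\sqrt n},\qquad\beta=\frac{\epsilon'}{24\sqrt n},\qquad h=\frac{\alpha\beta}{8n\Lambda}.$$
Choose $\eta$ so that Step 1 evaluates $\phi$ to within $\beta h/(16n)$.

Given $x\in X$, draw $y$ uniformly from $x+[-\alpha,\alpha]^n$, and estimate
$$S(y)=\frac1h\sum_{i=1}^n\big[\phi(y+he_i)+\phi(y-he_i)-2\phi(y)\big].$$
The estimate has error at most $\beta/4$. Redraw $y$ until the estimate is at most $\beta/2$.

Each bracket is nonnegative, and its integral over any interval in direction $e_i$ telescopes to at most $2\Lambda h^2$. Hence $\mathbb ES(y)\le n\Lambda h/\alpha=\beta/8$. By Markov's inequality, each draw succeeds with probability at least $1/2$.

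On success, $S(y)\le3\beta/4$. Each coordinate of a subgradient $\mathbf g\in\partial\phi(y)$ lies between the backward and forward difference quotients, and $S(y)$ is the sum of the gaps between these quotients. So the vector $\hat{\mathbf g}$ of estimated forward quotients satisfies $|\hat{\mathbf g}-\mathbf g|\le\beta$. For every $x'\in X$, it follows that
$$\phi(x)-\phi(x')\le\hat{\mathbf g}\cdot(x-x')+2\Lambda\alpha\sqrt n+6\sqrt n\,\beta=\hat{\mathbf g}\cdot(x-x')+\epsilon'/2. \tag{2}$$

**Step 3: optimizing over $K'$.** Run $m$ steps of projected gradient descent on $X$ with these vectors, using step size $6\sqrt n/((\Lambda+1)\sqrt m)$. The standard bound [21] gives, for every $x'\in X$,
$$\frac1m\sum_{k\le m}\hat{\mathbf g}_k\cdot(x_k-x')\le\frac{6\sqrt n(\Lambda+1)}{\sqrt m}.$$
Choose $m$ to make the right side at most $\epsilon'/2$. By (2), the average iterate $\bar x$ satisfies $\phi(\bar x)\le-\max_{y\in K'}a\cdot y+\epsilon'$.

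Let $\hat N$ be the upper estimate of $N(\bar x)$. The point $\tilde x=o+(\bar x-o)/\max\{1,\hat N\}$ lies in $K'$, and $|\tilde x-\bar x|\le6\sqrt n(\hat N-1)_+$. Therefore
$$a\cdot\tilde x\ge-\phi(\bar x)-\epsilon'\ge\max_{y\in K'}a\cdot y-2\epsilon'.$$

**Step 4: updating the basis.** Apply Step 3 to each $a=\pm e_i$. If a returned point has $|\tilde x_i|\ge2$, replace $b_i$ by that point and start again in the new coordinates. Each replacement at least doubles $|\det(b_1,\dots,b_n)|$, which starts at $\rho^n$ and never exceeds $R^n$. So there are at most $n\log_2(R/\rho)$ replacements.

When no replacement occurs, $K'\subset(-\frac52,\frac52)^n$, and convexity forces $K'=K$. Now express the given objective in the current coordinates, scale it to a unit vector, and apply Step 3 once more. Since $0,e_1,\dots,e_n\in K$, the range of this objective on $K$ has length at least $1/\sqrt n$. The error $2\epsilon'$ is therefore at most $\epsilon$ times that length.

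Each application of Step 3 uses $(2n/\epsilon)^{O(1)}$ tests in expectation, which gives the stated total. ∎
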